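\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}{{\bf Proof:}}{$\text{ }\blacksquare$}

\begin{document}

\title{Truncation of derived manifolds:\\ a short proof of Borisov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given that truncation from derived manifolds to $d$-manifolds, restricted to $0$-loci of sections of vector bundles, is full and essentially surjective on the homotopy categories, and bijective on equivalence classes of objects. Morphisms are lifted globally, by projectivity of the module of sections of a bundle. Equivalences are detected by showing that an endomorphism with trivial truncation is, on each stalk, homotopic to an invertible matrix.
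\end{abstract}

\section{Introduction}

A section $\sigma$ of a vector bundle $E\rightarrow\mathcal M$, together with the $0$-section $\omega$, gives a diagram
	$$\xymatrix{\mathcal M\ar[r]^\sigma & E & \mathcal M,\ar[l]_\omega}$$
and there are two established ways to record how these sections meet. One can take the homotopy pullback, which is a derived manifold (\cite{Sp10},\cite{BN11}). Or one can keep only the first order information, that is the complex
	$$\Gamma(E^*)/I\cdot\Gamma(E^*)\longrightarrow C^\infty(\mathcal M)/I^2,$$
where $I$ is the ideal generated by $\sigma$. This gives a $d$-manifold (\cite{Jo12}).

D.Borisov (\cite{Bo12}) constructed a truncation $2$-functor $\mathbf T$ from the first theory to the second. He proved that, on $0$-loci, the induced functor between the homotopy categories is full, essentially surjective, and bijective on equivalence classes of objects. To get fullness he lifts a morphism in charts, shows that local lifts form a soft sheaf, and glues them over a countable closed cover. To detect equivalences he passes to minimal presentations, and refers to the methods of \cite{Jo12}, section 5.3. We know of no other proof in the literature. One could approach the second step through tangent complexes, using the inverse function theorem for dg manifolds (\cite{BLX20},\cite{AT22}) and their comparison with derived manifolds (\cite{Ca23}), but these are substantial results themselves.

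\smallskip

The proof given here needs no gluing, no minimal presentations and no tangent complexes. It rests on two observations.

First, a morphism into a $0$-locus is a morphism out of $\Gamma(E^*)\rightarrow C^\infty(\mathcal M)$, and this complex has a global lifting property. One lemma then gives both fullness of $\mathbf T$ and fibrancy of the usual model of the $0$-locus.

Second, once $\mathbf T$ is full, it is enough to detect equivalences among endomorphisms $\Theta$ with $\mathbf T(\Theta)\cong Id$. On a stalk, the $2$-morphism tells us how to deform $\Theta$ so that it fixes the base coordinates. What remains is a matrix acting on the fibre coordinates, and this matrix equals $1$ on the $0$-locus. Hence it is invertible.

\smallskip

We assume from \cite{Bo12} only the setting in which the theorem is stated: the homotopy theory of cosimplicial $C^\infty$-schemes and the $2$-functor $\mathbf T$. Some ideas of that paper reappear, with proofs: the model of the $0$-locus, the use of tubular neighbourhoods, formula (\ref{Boundaries}), the correction by a square in (\ref{Onto}), and the closing example. Homotopies of Kuranishi charts, similar to the one in Lemma \ref{Homotopy}, occur in \cite{Jo12} and \cite{Tu16}. The formal end of the argument is the familiar one for detecting functors (\cite{Ba95}).

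\medskip

The paper is organized as follows. Section \ref{Schemes} fixes the setting. In section \ref{Loci} we prove the lifting lemma and use it to compute $0$-loci, and in section \ref{Coordinates} we describe their stalks and homotopies in coordinates. Section \ref{Truncation} identifies their truncations. In section \ref{Comparison} we lift morphisms, detect equivalences, and deduce the theorem.

\tableofcontents

\section{Derived manifolds}

\subsection{Cosimplicial $C^\infty$-schemes}\label{Schemes}

All manifolds are of finite type, i.e. embeddable into some $\mathbb R^n$, and all bundles have bounded rank. We use the following facts on $C^\infty$-rings (\cite{MR91}, chapter I). The ring $C^\infty(\mathcal M\times\mathbb R^m)$ is freely generated over $C^\infty(\mathcal M)$ by the $m$ coordinates. Every open $U\subseteq\mathcal M$ has the form $\{\chi\neq0\}$, and $C^\infty(U)$ is obtained from $C^\infty(\mathcal M)$ by universally inverting $\chi$.

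Let $B$ be a simplicial $C^\infty$-ring, with faces $d_i$ and degenerations $s_i$. We regard $B_0$ as a subring of each $B_k$, so that all faces are $B_0$-linear. The groups $\pi_k(B)$ are the homology of \underline{the normalized complex}
	$$N_kB:=\bigcap_{i<k}Ker(d_i),\qquad\partial:=d_k.$$
\underline{The spectrum} $\mathbf{Sp}(B)$ is the space of $\mathbb R$-points of $\pi_0(B)$, with the sheaf obtained by inverting, over each open set, the elements of $B_0$ that vanish nowhere on it. We identify a manifold $\mathcal M$ with $\mathbf{Sp}(C^\infty(\mathcal M))$.

As in \cite{Bo12}, $\mathbf G_{ft}$ is the category of pairs $\mathbf X=(X,\mathcal O_\bullet)$, locally isomorphic to spectra, s.t. $X$ is Hausdorff and second countable, $\mathcal O_0$ is soft, and $\pi_0(\mathcal O_\bullet)$ is a sheaf of finitely generated $C^\infty$-rings. The stalks of $\mathcal O_0$ are local, with residue field $\mathbb R$, so a section of $\mathcal O_0$ is invertible if and only if it vanishes at no point. We write $\Gamma\mathbf X:=\Gamma(X,\mathcal O_\bullet)$, and use two facts from \cite{BN11}.
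\begin{itemize}
\item[(A)] If $\pi_0(A)$ is finitely generated, then $\mathbf{Sp}(A)\in\mathbf G_{ft}$, and there is a natural bijection $Hom(\mathbf X,\mathbf{Sp}(A))\cong Hom(A,\Gamma\mathbf X)$.
\item[(B)] The space $X$ is paracompact and $\mathcal O_0$ is soft, so $\Gamma$ is exact on $\mathcal O_0$-modules. In particular $\pi_k(\Gamma\mathbf X)\cong\Gamma(X,\pi_k(\mathcal O_\bullet))$.
\end{itemize}
In the model structure on $\mathbf G_{ft}$ (\cite{Bo12}, section 2), $\Phi$ is \underline{a weak equivalence} or \underline{a cofibration} if $\Gamma\Phi$ is, respectively, a weak equivalence or a Kan fibration of simplicial sets. Every object is cofibrant. Fibrant objects, morphisms, and classes of simplicial homotopies form a $2$-category $\underline{\mathbf G}_{ft}$, whose equivalences are the weak equivalences.

\subsection{$0$-loci of sections}\label{Loci}

\underline{A Kuranishi model} is a triple $(\mathcal M,E,\sigma)$, where $\sigma$ is a section of a vector bundle $\xi:E\rightarrow\mathcal M$. Its \underline{$0$-locus} is the homotopy pullback of $\sigma$ and the $0$-section $\omega$.\footnote{Equivalently, it is the homotopy equalizer of $\sigma$ and $\omega$, taken over $\mathcal M$.} We denote by $\underline{\mathbf{Man}}_{st}\subset\underline{\mathbf G}_{ft}$ the full $2$-subcategory of objects that are weakly equivalent to $0$-loci.

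By \underline{a $2$-term complex} we mean a $C^\infty$-ring $R$, an $R$-module $L$, and an $R$-linear map $L\rightarrow R$. A morphism consists of a morphism $f$ of $C^\infty$-rings and an $f$-linear map $g$ of modules, making the evident square commute. A Kuranishi model gives the complex
	\begin{equation}\label{Complex}\sigma:P\longrightarrow C^\infty(\mathcal M),\qquad P:=\Gamma(\mathcal M,E^*).\end{equation}
The module $P$ is projective, since $E$ is a summand of a trivial bundle.

\begin{lemma}\label{Lifting} Let $(L'\rightarrow R')\rightarrow(L\rightarrow R)$ be a morphism of $2$-term complexes, and let $(f,g)$ be a morphism from (\ref{Complex}) to $L\rightarrow R$.
\begin{itemize}
\item[1.] If $R'\rightarrow R$ is surjective, and every pre-image of a unit is a unit, then $f$ lifts to some $f':C^\infty(\mathcal M)\rightarrow R'$.
\item[2.] If $L'\rightarrow L\times_RR'$ is surjective, then any lift $f'$ of $f$ is part of a lift $(f',g')$ of $(f,g)$.
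\end{itemize}\end{lemma}
\begin{proof} 1. Embed $\mathcal M$ into $\mathbb R^n$, and let $r:U\rightarrow\mathcal M$ be the retraction of a tubular neighbourhood $U=\{\chi\neq0\}$. As $C^\infty(\mathbb R^n)$ is free, the composition
	$$C^\infty(\mathbb R^n)\longrightarrow C^\infty(U)\longrightarrow C^\infty(\mathcal M)\overset{f}\longrightarrow R$$
lifts to $R'$. The image of $\chi$ is a unit in $R$, hence in $R'$, so the lift extends to a lift of $C^\infty(U)\rightarrow R$. Compose it with $r^*$.

2. Regard all modules as $C^\infty(\mathcal M)$-modules through $f'$. Since $P$ is projective, $(g,f'\sigma):P\rightarrow L\times_RR'$ lifts to $L'$.\end{proof}

\smallskip

The $C^\infty$-ring $C^\infty(E)$ is freely generated over $C^\infty(\mathcal M)$ by the module $P$ of fibrewise linear functions. This was recalled above for trivial bundles, and the general case is a retract of that one.

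\begin{definition} Let $A(\mathcal M,E,\sigma)$ be the simplicial $C^\infty$-ring obtained from $C^\infty(\mathcal M)$ by freely attaching the module $P$ in degree $1$, with faces $d_0|_P=0$, $d_1|_P=\sigma$. We write $\mathbf K(\mathcal M,E,\sigma)$, or just $\mathbf K$, for its spectrum.\end{definition}
In degree $k$ we have adjoined one copy of $P$ for each of the $k$ order preserving surjections $[k]\rightarrow[1]$, and so the $k$-th component is $C^\infty(E^{\times^k_\mathcal M})$. Since $\pi_0$ is a quotient of $C^\infty(\mathcal M)$, (A) applies. Thus, with $B=\Gamma\mathbf X$,
	\begin{equation}\label{Universal}Hom(\mathbf X,\mathbf K)\cong\{\text{morphisms }(f,g)\text{ from (\ref{Complex}) to }\partial:N_1B\rightarrow B_0\}.\end{equation}

\begin{proposition}\label{ZeroLocus} $\mathbf K(\mathcal M,E,\sigma)$ is fibrant, and it is the $0$-locus of $\sigma$.\end{proposition}
\begin{proof} A trivial cofibration $\mathbf X\rightarrow\mathbf X'$ gives a trivial Kan fibration $B'\rightarrow B$ of global sections. So $B'_0\rightarrow B_0$ and $N_1B'\rightarrow N_1B\times_{B_0}B'_0$ are surjective. A pre-image of a unit of $B_0$ is invertible in $\pi_0(B')\cong\pi_0(B)$, hence it vanishes nowhere and is a unit. By Lemma \ref{Lifting} every manifold is fibrant, and $\mathbf K\rightarrow\mathcal M$ is a fibration for every Kuranishi model. In particular $\mathbf K$ is fibrant.

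Apply this to $\mathbf D:=\mathbf K(E,\xi^*E,\tau)$, where $\tau$ is the tautological section. We get a fibration $\mathbf D\rightarrow E$. Morphisms $\mathbf X\rightarrow E$ are pairs $(f,e)$, with $f:C^\infty(\mathcal M)\rightarrow B_0$ and an $f$-linear $e:P\rightarrow B_0$. By (\ref{Universal}), morphisms $\mathbf X\rightarrow\mathbf D$ are pairs $(f,g)$ with an arbitrary $f$-linear $g:P\rightarrow N_1B$, and the fibration is $(f,g)\mapsto(f,\partial g)$. Hence $\mathbf K$ is the pullback of $\mathbf D\rightarrow E$ along $\sigma$.

Kan fibrations are surjective on $N_1$, and $P$ is projective. So $\mathbf D\rightarrow\mathcal M$, $(f,g)\mapsto f$, has the right lifting property for all cofibrations, and its section $f\mapsto(f,0)$ is a weak equivalence. This section, followed by $\mathbf D\rightarrow E$, is $\omega$. Thus $\mathbf D\rightarrow E$ is a fibrant replacement of $\omega$, and since $\mathcal M$, $E$ are fibrant, the pullback is a homotopy pullback.\end{proof}

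\subsection{Stalks and homotopies}\label{Coordinates}

Let $p$ be a point of $\mathbf K$, i.e. a zero of $\sigma$. Choose a chart $\mathbb R^n$ around $p$, with coordinates $x=(x_i)$, and trivialize $E$ over it, with fibre coordinates $y=(y_j)$. Then $\sigma$ becomes a map $\nu:\mathbb R^n\rightarrow\mathbb R^m$. Let $A:=A(\mathbb R^n,\mathbb R^n\times\mathbb R^m,\nu)$, let $S$ be the stalk of $\mathbf K$ at $p$, and let $\lambda:A\rightarrow S$ be the natural map. Elements of $S_k$ are smooth functions on $V\times\mathbb R^{km}$, up to shrinking the neighbourhood $V$ of $p$. A cycle in $S$, multiplied by a bump function of $x$, extends to a cycle in $A$. Therefore
	\begin{equation}\label{Bump}\pi_*(\lambda):\pi_*(A)\longrightarrow\pi_*(S)\quad\text{is surjective.}\end{equation}

The faces $d_0,d_1:S_1\rightarrow S_0$ substitute $0$ and $\nu(x)$ for $y$. By Hadamard's lemma their kernels are the ideals $(y)$ and $(y-\nu)$, generated by the components of these vectors. In degree $2$ take $w:=s_1y$ and $t:=s_1y-s_0y$ as fibre coordinates. Their faces $(d_0,d_1,d_2)$ are $(0,y,y)$ and $(-y,0,y-\nu)$. So $N_2S$ consists of the functions vanishing on both $\{w=0\}$ and $\{t=0\}$, and Hadamard's lemma, used twice, gives $N_2S=(w)\cdot(t)$. As $d_2$ is surjective, we obtain
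	\begin{equation}\label{Boundaries}N_1S=(y),\qquad\partial N_2S=(y)\cdot(y-\nu).\end{equation}

A morphism from $A$ to any simplicial $C^\infty$-ring $C$ is given by the images $(a,b)$ of $(x,y)$. They are arbitrary $a\in C_0^{\,n}$, $b\in(N_1C)^m$, s.t. $\partial b=\nu(a)$. Congruences between vectors will be understood componentwise.

\begin{lemma}\label{Homotopy} Let $(a,b),(a',b'):A\rightarrow C$ be two morphisms. Suppose there is $h\in(N_1C)^n$, s.t.
	$$a'-a=\partial h,\qquad b'-b\equiv\nu(a+h)-\nu(a)\mod\partial N_2C.$$
Then these morphisms are simplicially homotopic, and so agree on $\pi_*$.\end{lemma}
\begin{proof} Choose $z\in(N_2C)^m$ with $\nu(a+h)-\nu(a)=b'-b+\partial z$. The $2$-simplices
	$$s_1b'\qquad\text{and}\qquad s_0b+s_1(b'-b)+z$$
have faces $(0,b',b')$ and $(b,b',\nu(a+h))$. Glued along $d_1$, they form a square $Q:\Delta[1]\times\Delta[1]\rightarrow C^m$:
	$$\xymatrix{\nu(a')\ar[r]^{b'}\ar[d]_{\nu(a+h)}\ar[rd]^{b'} & 0\ar[d]^0\\ \nu(a)\ar[r]_b & 0}$$
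View the vertical edges as vertices of the path ring $C^{\Delta[1]}$. Then $d_0Q=0$ and $d_1Q=\nu(a+h)$, so $(a+h,Q)$ is a morphism $A\rightarrow C^{\Delta[1]}$. Its two ends are $(a',b')$ and $(a,b)$.\end{proof}

\section{D-manifolds}

\subsection{Truncation}\label{Truncation}

We use the presentation of Joyce's $d$-spaces given in \cite{Bo12}, section 3.1. \underline{A $d$-space} is a second countable Hausdorff space $X$, with a sheaf of $2$-term complexes $d:\mathcal E\rightarrow\mathcal O'$, s.t. $(d\mathcal E)\mathcal E=0$, and $\mathcal O'/d\mathcal E$ is soft, locally finitely generated, and has local stalks. \underline{A $1$-morphism} $(\phi,\phi',\phi'')$ from $X$ to $Y$ is a continuous map $\phi$, with a morphism of complexes $\phi':\mathcal O'_Y\rightarrow\phi_*\mathcal O'_X$, $\phi'':\mathcal E_Y\rightarrow\phi_*\mathcal E_X$. \underline{A $2$-morphism} from it to $(\psi,\psi',\psi'')$ can exist only if $\phi=\psi$, and it is a $C^\infty$-derivation $\eta:\mathcal O'_Y\rightarrow\phi_*\mathcal E_X$, s.t.
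	\begin{equation}\label{TwoMorphism}d\circ\eta=\psi'-\phi',\qquad\eta\circ d=\psi''-\phi''.\end{equation}

Let $\mathbf X\in\mathbf G_{ft}$, and write $\mathcal N_k:=N_k\mathcal O_\bullet$, $\mathcal I:=\partial\mathcal N_1$. \underline{The truncation} $\mathbf T(\mathbf X)$ is the $d$-space
	$$\mathcal E:=\mathcal N_1/(\partial\mathcal N_2+\mathcal N_1^2)\overset{d}\longrightarrow\mathcal O':=\mathcal O_0/\mathcal I^2,$$
with $d$ induced by $\partial$. On $\underline{\mathbf G}_{ft}$ this construction is the $2$-functor of \cite{Bo12}, section 3.2. We denote classes in $\mathcal E$ and $\mathcal O'$ by square brackets. Notice that
	\begin{equation}\label{Onto}\mathcal N_1\longrightarrow\mathcal E\times_{\mathcal O'}\mathcal O_0\quad\text{is an epimorphism of }\mathcal O_0\text{-modules.}\end{equation}
Indeed, given a germ $(e,a)$ on the right, choose any $h$ with $[h]=e$. Then $a-\partial h$ lies in $\mathcal I^2=\partial(\mathcal N_1^2)$, and we correct $h$ by an element of $\mathcal N_1^2$.

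\smallskip

For a Kuranishi model let $\mathcal P$ be the sheaf of sections of $E^*$, and let $\mathcal J:=\sigma(\mathcal P)\subseteq\mathcal O_\mathcal M$. \underline{The standard model} (\cite{Jo12}, Definition 5.13) is the $d$-space
	$$\sigma:\mathcal P/\mathcal J\mathcal P\longrightarrow\mathcal O_\mathcal M/\mathcal J^2\qquad\text{on }\{\sigma=0\}.$$
We denote by $\underline{Man}_{st}$ the full $2$-subcategory of $d$-spaces that are equivalent to standard models.

\begin{proposition}\label{Standard} $\mathbf T(\mathbf K(\mathcal M,E,\sigma))$ is isomorphic to the standard model of $(\mathcal M,E,\sigma)$.\end{proposition}
\begin{proof} On $\{\sigma=0\}$ we have $\mathcal O_0=\mathcal O_\mathcal M$, and $\mathcal P\subseteq\mathcal N_1$ with $\partial|_\mathcal P=\sigma$. Look at a stalk, and use (\ref{Boundaries}). We get $\mathcal I_p=(\nu)=\mathcal J_p$. By Hadamard's lemma $(y)/(y)^2$ is the free $S_0$-module on the $y_j$, i.e. it is $\mathcal P_p$. The image of $(y)\cdot(y-\nu)$ in it is generated by the products $\nu_jy_i$, i.e. it is $\mathcal J_p\mathcal P_p$.\end{proof}

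\subsection{Comparison of the homotopy categories}\label{Comparison}

We begin with fullness, which holds on the nose and for any domain.

\begin{proposition}\label{Full} Let $\mathbf X\in\mathbf G_{ft}$, and let $\mathbf K=\mathbf K(\mathcal M,E,\sigma)$. Every $1$-morphism $\underline\phi:\mathbf T(\mathbf X)\rightarrow\mathbf T(\mathbf K)$ equals $\mathbf T(\Phi)$ for some $\Phi:\mathbf X\rightarrow\mathbf K$.\end{proposition}
\begin{proof} On global sections $\underline\phi$ gives a morphism $(f,g)$ from (\ref{Complex}) to $\Gamma(X,\mathcal E)\rightarrow\Gamma(X,\mathcal O')$. This morphism determines $\underline\phi$. Indeed, the value of $f(a)$ at $q\in X$ is $a(\phi(q))$, so $f$ determines the map of spaces. It then determines the maps of stalks together with $g$, since by Proposition \ref{Standard} the stalks of $\mathbf T(\mathbf K)$ are quotients of $C^\infty(\mathcal M)$ and $P$.

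Let $B=\Gamma\mathbf X$, and consider the projection from $N_1B\rightarrow B_0$ to $\Gamma(X,\mathcal E)\rightarrow\Gamma(X,\mathcal O')$. It satisfies both surjectivity conditions of Lemma \ref{Lifting}, by (B) and (\ref{Onto}). A pre-image of a unit vanishes nowhere, so it is a unit. Therefore $(f,g)$ lifts, and by (\ref{Universal}) the lift is a morphism $\Phi:\mathbf X\rightarrow\mathbf K$. Since $\mathbf T(\Phi)$ and $\underline\phi$ give the same $(f,g)$, they are equal.\end{proof}

\smallskip

Now we turn to endomorphisms.

\begin{proposition}\label{Endomorphisms} Let $\Theta:\mathbf K\rightarrow\mathbf K$ be a morphism, s.t. there is a $2$-morphism $\eta$ from the identity to $\mathbf T(\Theta)$. Then $\Theta$ is a weak equivalence.\end{proposition}
\begin{proof} The map of underlying spaces is the identity. By (B) it is enough to show that, for each point $p$, the endomorphism $\Theta_p$ of the stalk $S$ is bijective on $\pi_*$. We use the notation of section \ref{Coordinates}, and put $x':=\Theta_p(x)$, $y':=\Theta_p(y)$. Since $d[y]=[\nu(x)]$, equations (\ref{TwoMorphism}) give
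	$$d\eta[x]=[x'-x],\qquad\eta[\nu(x)]=[y'-y].$$
By the first equation and (\ref{Onto}) there is $h\in(N_1S)^n$, s.t.
	$$[h]=\eta[x],\qquad\partial h=x'-x.$$
Let $\delta:=\nu(x+h)-\nu(x)\in(N_1S)^m$. Terms quadratic in $h$ vanish in $\mathcal E_p$, and $\eta$ is a $C^\infty$-derivation. So Taylor's formula and the second equation give
	$$[\delta]=\sum_i\frac{\partial\nu}{\partial x_i}(x)\,\eta[x_i]=\eta[\nu(x)]=[y'-y].$$
This means that $y'-\delta\equiv y$ modulo $\partial N_2S+(y)^2$. By (\ref{Boundaries}), modulo $\partial N_2S$ we can replace each $G(x,y)\,y_jy_i\in(y)^2$ with $G(x,\nu(x))\,\nu_j(x)\,y_i$. Since $\nu(p)=0$, we obtain an $m\times m$ matrix $u$ over $S_0$, s.t.
	\begin{equation}\label{Matrix}u(p)=1,\qquad y'-uy\equiv\delta\mod\partial N_2S.\end{equation}
Apply $\partial$ to this congruence. As $\partial y'=\nu(x')$ and $\partial\delta=\nu(x')-\nu(x)$, the result is $u\nu=\nu$. Thus, near $p$, the matrix $u$ is an automorphism of the bundle that fixes the section. It induces an automorphism $\alpha$ of $S$, with $\alpha(x)=x$ and $\alpha(y)=uy$.

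By (\ref{Matrix}) and Lemma \ref{Homotopy}, the morphisms $\alpha\circ\lambda=(x,uy)$ and $\Theta_p\circ\lambda=(x',y')$ agree on $\pi_*(A)$. By (\ref{Bump}) we have $\pi_*(\Theta_p)=\pi_*(\alpha)$, which is bijective.\end{proof}

\smallskip

For a $2$-category we write $Ho$ for the $1$-category in which $2$-isomorphic $1$-morphisms are identified. Its isomorphisms are the classes of equivalences.

\begin{theorem}[Borisov] The functor
	$$Ho(\mathbf T):Ho(\underline{\mathbf{Man}}_{st})\longrightarrow Ho(\underline{Man}_{st})$$
is full, is essentially surjective, and reflects isomorphisms. It induces a bijection between the equivalence classes of objects.\end{theorem}
\begin{proof} By Proposition \ref{ZeroLocus} the objects $\mathbf K(\mathcal M,E,\sigma)$ belong to $\underline{\mathbf{Man}}_{st}$, and every object is equivalent to one of them. So it is enough to consider these. The functor is essentially surjective by Proposition \ref{Standard}, and full by Proposition \ref{Full}.

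Let $\Phi:\mathbf K_1\rightarrow\mathbf K_2$ be such that $\mathbf T(\Phi)$ is an equivalence. By fullness a quasi-inverse of $\mathbf T(\Phi)$ has the form $\mathbf T(\Psi)$. Then $\Psi\circ\Phi$ and $\Phi\circ\Psi$ are weak equivalences by Proposition \ref{Endomorphisms}, i.e. they are invertible in the homotopy category. Hence so is $\Phi$.

Finally, an equivalence between $\mathbf T(\mathbf K_1)$ and $\mathbf T(\mathbf K_2)$ lifts to a morphism $\mathbf K_1\rightarrow\mathbf K_2$, and we have just seen that the lift is an equivalence. So the map between the equivalence classes is injective, as well as surjective.\end{proof}

\smallskip

Formula (\ref{Boundaries}) also gives a quick check of the example in \cite{Bo12}, which shows that $Ho(\mathbf T)$ is not faithful. Let $\mathbf K$ be the $0$-locus of $\nu=(x_1^2,x_2^2,x_1x_2)$ on $\mathbb R^2$. It has one point, with stalk $S$. By (\ref{Universal}), morphisms from $\mathbf K$ to the $0$-locus of $0:\mathbb R^0\rightarrow\mathbb R$ are $1$-cycles in $S$. The cycle $c:=y_1y_2-y_3^2$ lies in $(y)^2$, so $c$ and $0$ have equal truncations.

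If these two morphisms were homotopic, $c$ would vanish in $\pi_1(S)$, and we could write $c=\sum G_{ij}\,y_i(y_j-\nu_j)$. Give each $x_i$ weight $1$ and each $y_j$ weight $2$. The terms of weight $4$ in the Taylor series at the origin then give $c=\sum G_{ij}(0)\,y_i(y_j-\nu_j)$. The monomials $y_i\nu_j$ are linearly independent and do not occur in $c$. So all $G_{ij}(0)$ vanish, and $c=0$, which is false.

\end{document}
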